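\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\del{\partial}
\numberwithin{equation}{section}

\title{Horospherical limit sets of modules without cocompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bieri and Geoghegan proved that the horospherical limit set of a non-zero $G$-module over a proper $CAT(0)$ space is the whole boundary exactly when the action is cocompact and the module has bounded support. We replace the boundary by the limit set $\Lambda(G)$ and prove the corresponding theorem in every dimension, for every isometric action on every proper metric space. The place of cocompactness is taken by almost convexity of the orbit. For a group acting properly on a proper $CAT(0)$ space we deduce that if all limit points are horospherical then the group is finitely presented, and is of type $F_\infty$ when the rank is at most three. The $n$-dimensional hypothesis forces type $F_{2n+2}$. An example shows that the metric theorem behind finite presentability is sharp.
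\end{abstract}

\maketitle

\section{Introduction}

\subsection{Limit sets of groups and of modules}

Let a group $G$ act by isometries on a proper metric space $M$. Fix $b\in M$, put $X=Gb$, and write $B(x,r)$ for closed balls \emph{of $X$}. The functions $\beta_p=d(p,b)-d(p,\cdot)$ lie in the space $\mathcal L$ of $1$-Lipschitz functions on $M$ vanishing at $b$, which is compact and metrizable for uniform convergence on bounded sets. The \emph{limit set} $\Lambda(G)$ consists of the limits of sequences $\beta_{p_i}$ with $p_i\in X$ and $d(p_i,b)\to\infty$. We write $e$ for a limit point and $\beta_e$ for the function. When $M$ is $CAT(0)$, the $\beta_e$ are Busemann functions and $\Lambda(G)$ is the usual limit set in $\del M$ \cite[II.8]{BH}.

Let $A$ be a $G$-module of type $FP_n$, and let $F\to A$ be a free resolution with chosen bases, finite in degrees $\le n$. A \emph{cell} is a translate $g\tau_0$ of a basis element, and we place it at $gb$. For a chain $c$, let $h(c)\subseteq X$ be the set of places of its cells. We say that $c$ is \emph{over} $S$ if $h(c)\subseteq S$. We put $F_{-1}=A$ and count each element of $A$ as a $(-1)$-cycle over every set.

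Following \cite{BG21}, we write $e\in\Sigma^n(M;A)$ if there is a \emph{lag} $\lambda(s)\ge0$, with $s-\lambda(s)\to\infty$ as $s\to\infty$, such that for $-1\le k<n$ each $k$-cycle over $\{\beta_e\ge s\}$ bounds a chain over $\{\beta_e\ge s-\lambda(s)\}$. The horospherical limit set of \cite{BG16} is $\Sigma(M;A)=\Sigma^0(M;A)$. In particular $e\in\Sigma(M;\Z)$ means that every horoball at $e$ meets $X$. We say that $A$ has \emph{bounded support through dimension $n$} if for each $\rho$ there is $\rho'$ such that, for $-1\le k<n$, each $k$-cycle over $B(b,\rho)$ bounds over $B(b,\rho')$. For $n=0$ we just say \emph{bounded support}.

The main theorem of Bieri and Geoghegan \cite[Theorem 1.1]{BG16} concerns $CAT(0)$ spaces and $A\ne0$. It states that $\Sigma(M;A)=\del M$ if and only if the action is cocompact and $A$ has bounded support. Their sequel \cite{BG21} treats all $n$: for a cocompact action with discrete orbits, $\Sigma^n(M;A)=\del M$ if and only if $A$ is of type $FP_n$ over the stabilizer $G_b$. For actions which are not cocompact the natural condition is $\Lambda(G)\subseteq\Sigma^n(M;A)$. Its meaning is found in \cite[Section 10]{BG16} when $n=0$ and $M$ is Gromov hyperbolic, where it leads back to cocompactness on the weak convex hull of $\Lambda(G)$. No such reduction exists in higher rank (Example \ref{tree}).

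\subsection{The main theorem}

Let $P_r(S)$ be the Rips complex of $S$, whose simplices are the finite subsets of diameter $\le r$. By convention $\tilde H_{-1}(P;A)$ is $A$ if $P$ is empty and is $0$ otherwise.

\begin{Def}
$X$ is \emph{$n$-almost convex over $A$} if for each $r$ there is $\lambda\ge r$, and then for each $\rho$ there is $\rho'\ge\rho$, such that
\[
\tilde H_k\bigl(P_r(B(p,t)\cap B(x,\rho));A\bigr)\longrightarrow
\tilde H_k\bigl(P_\lambda(B(p,t+\lambda)\cap B(x,\rho'));A\bigr)
\]
is zero whenever $-1\le k<n$, $\;p,x\in X$, $\;t\ge0$ and $d(p,x)\le t+\rho$.
\end{Def}

Only the abelian group underlying $A$ matters here. For $n=1$ this is a coarse form of Cannon's almost convexity \cite{Ca}.

\begin{thm}\label{main}
Let $G$ act by isometries on a proper metric space $M$, and let $A$ be of type $FP_n$. Then $\Lambda(G)\subseteq\Sigma^n(M;A)$ if and only if $A$ has bounded support through dimension $n$ and $X$ is $n$-almost convex over $A$. In that case one constant lag serves for all $e\in\Lambda(G)$.
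\end{thm}

There is no assumption of curvature, cocompactness or discreteness. For a cocompact action on a $CAT(0)$ space, $\Lambda(G)=\del M$ and almost convexity is automatic (Remark \ref{cocompact}), so the criteria of \cite{BG16,BG21} are special cases. In dimension $0$, almost convexity is the following \emph{descent property}, which makes sense for any metric space $X$.
\begin{enumerate}
\item[(D)] There is $L\ge1$ such that, whenever $x,p\in X$ and $d(x,p)>L$, some $x'\in X$ satisfies $d(x,x')\le L$ and $d(x',p)\le d(x,p)-1$.
\end{enumerate}

\begin{cor}\label{zero}
Let $A\neq0$ be finitely generated. Then $\Lambda(G)\subseteq\Sigma(M;A)$ if and only if $A$ has bounded support and $X$ satisfies {\rm(D)}.
\end{cor}

\begin{cor}\label{discrete}
If $X$ is discrete and $n$-almost convex over $A$, then $\Lambda(G)\subseteq\Sigma^n(M;A)$ if and only if $A$ is of type $FP_n$ over $G_b$. In particular, let $N$ be any normal subgroup of a finitely generated group $G$, and let $M$ be $G/N$ with a word metric. A finitely generated $G$-module $A$ is finitely generated over $N$ if and only if $\Lambda(G)\subseteq\Sigma(M;A)$.
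\end{cor}

\subsection{Finiteness properties in non-positive curvature}

Every word metric satisfies (D), so in general (D) says nothing about relations in $G$. In a $CAT(0)$ space it says much more. We call the action \emph{proper} if the sets $\{g\mid d(b,gb)\le r\}$ are finite.

\begin{thm}\label{finite}
Let $G$ act properly on a proper $CAT(0)$ space $M$, and suppose that $\Lambda(G)\subseteq\Sigma(M;A)$ for some finitely generated $A\ne0$.
\begin{enumerate}[\rm(a)]
\item $G$ is finitely presented, and $g\mapsto gb$ is a quasi-isometric embedding.
\item If $G$ is of type $FP_n$ and $\Lambda(G)\subseteq\Sigma^n(M;\Z)$, then $G$ is of type $F_{2n+2}$.
\item If all asymptotic cones of $M$ have dimension $\le3$, then $G$ is of type $F_\infty$.
\end{enumerate}
\end{thm}

The hypothesis of (c) holds if $\dim M\le3$, and also if $M$ has a cocompact isometry group and contains no $4$-flat; see \cite[Theorem C]{Kl} and \cite[\S2.1]{CL}. It thus covers symmetric spaces and Euclidean buildings of rank $\le3$. The $F_\infty$ theorem of \cite[Section 10]{BG16} is the case of one-dimensional cones.

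\subsection{The reach of the descent property}

One would like to drop the bound on the dimension in (c). For arbitrary subsets of $CAT(0)$ spaces we can say exactly how much connectivity (D) implies.

\begin{thm}\label{sharp}
\begin{enumerate}[\rm(a)]
\item Let $X$ be a subset of a $CAT(0)$ space satisfying {\rm(D)}, and let $r\ge2L$. Then $P_r(X)$ is connected, and its loops are null-homotopic in $P_{r'}(X)$ for some $r'$ depending only on $r$ and $L$.
\item There is a subset $X$ of a proper $CAT(0)$ space which satisfies {\rm(D)} and for which $H_2(P_1(X))\to H_2(P_r(X))$ is non-zero for all $r\ge1$.
\end{enumerate}
\end{thm}

The set in (b) is not an orbit, and we do not know whether Theorem \ref{finite}(c) holds in every rank. By (b), a proof would have to use the group action in an essential way.

\section{Outline and antecedents}

Sections \ref{controlled}--\ref{meaning} prove Theorem \ref{main}. The tools are the pushes of Bieri and Renz \cite{BR} and the finitary maps of \cite{BG16,BG21}. The argument of \cite{BG16} turns pushes towards $\del M$ into pushes towards a point by prolonging geodesics, and this is where it needs cocompactness. We construct pushes towards all orbit points directly, by a compactness argument.

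Section \ref{both} contains the main new idea. In a $CAT(0)$ space the distance between two remote points is, locally, almost a sum of a function of the first point and a function of the second. (This is the strong form of the bolicity axiom (B1); see \cite{MY}.) Hence the two points can descend towards each other independently, and $X\times X$ can be pushed to its diagonal in twice the expected range of dimensions. The tensor product estimate used there is of the kind familiar from product formulas such as the one in \cite{BG21}.

Section \ref{three} proves Theorem \ref{finite}(c). Its first step is related to the extendability of geodesics in supports of top-dimensional cycles \cite{BKS}. Its second step adapts Riley's passage from asymptotic cones to finiteness properties \cite{Ri}. Section \ref{sphere} constructs the example.

\section{Controlled complexes}\label{controlled}

A \emph{controlled complex} is a chain complex $K$ of abelian groups ending in $K_{-1}=A$, in which each $K_i$ with $i\ge0$ is free on a set of cells, and each cell $\tau$ carries a non-empty finite set $h(\tau)\subseteq X$. The \emph{size} of $\tau$ is the diameter of $h(\tau)$. For a chain $c$ we let $h(c)$ be the union of the sets of its cells, and its size is the largest size of a cell. An additive map $\psi$ is \emph{bounded} if for each $r$ there is $r'$ such that $h(\psi\tau)$ lies in the $r'$-neighborhood of $h(\tau)$ for all cells $\tau$ of size $\le r$. We require $\del$ to be bounded in degrees $1,\dots,n$.

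Consider two conditions, each for all $-1\le k<n$.
\begin{enumerate}
\item[$(B_n)$] For each $\rho$ there is $\rho'$ such that, for all $x\in X$, each $k$-cycle over $B(x,\rho)$ bounds over $B(x,\rho')$.
\item[$(C_n)$] For each $r$ there is $\lambda$, and then for each $\rho$ there is $\rho'$, with the following property. If $p,x\in X$, $t\ge0$ and $d(p,x)\le t+\rho$, then each $k$-cycle of size $\le r$ over $B(p,t)\cap B(x,\rho)$ bounds a chain of size $\le\lambda$ over $B(p,t+\lambda)\cap B(x,\rho')$.
\end{enumerate}

The resolution $F$ is a controlled complex with cells of size $0$. For $F$, condition $(B_n)$ is bounded support through dimension $n$, and it follows from $(C_n)$ on taking $p=x$ and $t=\rho$.

For a second example, let $C(X)$ be the ordered chain complex of the full simplex on $X$, and let $E\to A$ be a based free resolution over $\Z$. Put $K^X=C(X)\otimes E$, where a cell $(x_0,\dots,x_i)\otimes u$ carries $\{x_0,\dots,x_i\}$. The chains of size $\le r$ over $S$, together with $A$, form a subcomplex with homology $\tilde H_*(P_r(S);A)$. So $K^X$ always satisfies $(B_n)$, and it satisfies $(C_n)$ if and only if $X$ is $n$-almost convex over $A$.

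\begin{lemma}\label{compare}
If $K$ and $K'$ satisfy $(B_n)$ and $K'$ satisfies $(C_n)$, then $K$ satisfies $(C_n)$.
\end{lemma}

\begin{proof}
We construct a bounded chain map $\alpha:K\to K'$ in degrees $\le n$, starting with the identity of $A$. Let $\tau$ be a cell of the next degree and let $x\in h(\tau)$. Then $\alpha\del\tau$ is a cycle over $B(x,\rho)$, with $\rho$ depending only on the integer part of the size of $\tau$. Let $\alpha\tau$ be a filling given by $(B_n)$. The same procedure gives a bounded chain map $\alpha':K'\to K$, and a bounded map $\eta$, zero on $A$, with $1-\alpha'\alpha=\del\eta+\eta\del$ in degrees $<n$.

Let $z$ be a cycle of $K$ as in $(C_n)$. For some $r_1$ depending only on $r$, both $\alpha z$ and $\eta z$ have size $\le r_1$ and lie over $B(p,t+r_1)\cap B(x,\rho+r_1)$. Fill $\alpha z$ by a chain $c$, using $(C_n)$ in $K'$. Then $z=\del(\alpha'c+\eta z)$. The size of $c$ is bounded in terms of $r$ alone, and hence so is the distance through which $\alpha'$ moves it. This gives $(C_n)$ for $K$.
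\end{proof}

\section{Pushing towards the points of an orbit}

A family $(\psi_p)_{p\in X}$ of additive maps $F_i\to F_j$ is \emph{finitary} if, for each basis element $\tau_0$, the set
\[
\{g^{-1}\psi_p(g\tau_0)\mid g\in G,\ p\in X\}
\]
is finite. A $G$-map is a finitary family, and sums and composites of finitary families are finitary. If $F_i$ is finitely generated, a finitary family has finite \emph{displacement}: there is $\delta$ such that $h(\psi_pc)$ always lies in the $\delta$-neighborhood of $h(c)$. The next lemma is a version of the finitary comparison theorem of \cite{BG21}.

\begin{lemma}\label{homotopy}
Let $(\varphi_p)$ be a finitary family of chain endomorphisms of $F$ in degrees $\le k$, equal to the identity on $A$. Then there is a finitary family $(\sigma_p)$, zero on $A$, with $1-\varphi_p=\del\sigma_p+\sigma_p\del$ in degrees $\le k$.
\end{lemma}

\begin{proof}
Induct on the degree. For each basis element $\tau_0$, the cycles $g^{-1}(1-\varphi_p-\sigma_p\del)(g\tau_0)$ form a finite set. Choose one filling of each, and let $\sigma_p(g\tau_0)$ be its translate by $g$.
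\end{proof}

We put $\sigma_{p,m}=\sigma_p(1+\varphi_p+\dots+\varphi_p^{m-1})$, so that $1-\varphi_p^m=\del\sigma_{p,m}+\sigma_{p,m}\del$. We also write $D_p(c)=\max\{d(p,x)\mid x\in h(c)\}$, with value $-\infty$ on $0$ and on $A$.

\begin{prop}\label{push}
If $\Lambda(G)\subseteq\Sigma^n(M;A)$, then there are $R\ge0$ and a finitary family $(\varphi_p)$ of chain endomorphisms of $F$ in degrees $\le n$, equal to the identity on $A$, such that
\begin{equation}\label{shift}
D_p(\varphi_pc)\le\max\{D_p(c)-1,\;R\}\qquad\text{for all $p$ and $c$.}
\end{equation}
\end{prop}

\begin{proof}
Suppose that we have such a family in degrees $<k$, where $0\le k\le n$. Take $(\sigma_p)$ from Lemma \ref{homotopy}, and let $\delta$ bound the displacements of $(\sigma_p)$ and of $\del|F_k$. Fix a basis element $\tau_0$ of $F_k$. To a pair $(g,p)\in G\times X$ we associate
\[
q=g^{-1}p,\qquad z_j=g^{-1}\varphi_p^{\,j}\del(g\tau_0)\quad(j\ge0).
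\]
Each $z_j$ ranges over a finite set $Z_j$ of cycles, and
\begin{equation}\label{zj}
D_q(z_j)\le\max\{d(q,b)+\delta-j,\;R\}.
\end{equation}
Let $\Omega_s$ be the closure, in the compact space $\mathcal L\times\prod_jZ_j$, of the set of points $(\beta_q,(z_j))$ with $d(q,b)\ge s$.

A point of $\bigcap_s\Omega_s$ has the form $(\beta_e,(z_j))$ with $e\in\Lambda(G)$. By \eqref{zj}, its cycle $z_j$ lies over $\{\beta_e\ge j-\delta\}$. As $e\in\Sigma^n(M;A)$, there are $j\ge2\delta+1$ and $c\in F_k$ such that $z_j=\del c$ and $\beta_e>1$ on $h(c)$. For fixed $(j,c)$ this is an open condition. By compactness, finitely many pairs $(j,c)$ suffice for all points of some $\Omega_s$. Choose $s$ and $m\ge1$ large enough for all basis elements $\tau_0$, with $j\le m$ in all these pairs.

Let $\tau=g\tau_0$ and $p\in X$. If $D_p(\tau)=d(q,b)\ge s$, choose one of the finitely many pairs $(j,c)$ with $z_j=\del c$ and $\beta_q>1$ on $h(c)$. Otherwise take $(j,c)=(0,\tau_0)$. Define
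\[
\varphi'_p\tau=gc-\sum_{i=j}^{m-1}\sigma_p\varphi_p^{\,i}\del\tau ,
\]
and put $\varphi'_p=\varphi_p^m$ in lower degrees. Since $\del(gc)=\varphi_p^{\,j}\del\tau$, the boundary of the sum telescopes and $\del\varphi'_p\tau=\varphi_p^m\del\tau$. Thus $(\varphi_p')$ is a finitary family of chain maps.

In the first case $D_p(gc)\le D_p(\tau)-1$, and each term of the sum has
\[
D_p\le\max\{D_p(\tau)+2\delta-j,\;R+\delta\}\le\max\{D_p(\tau)-1,\;R+\delta\}.
\]
In the second case $D_p(\varphi'_p\tau)\le\max\{s+2\delta,R+\delta\}$. So \eqref{shift} holds with a larger $R$.
\end{proof}

\section{The meaning of $\Lambda(G)\subseteq\Sigma^n(M;A)$}\label{meaning}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{compare}, applied to $F$ and $K^X$ in both orders, the second condition of the theorem is equivalent to $(C_n)$ for $F$. We show that the first is too.

Assume $\Lambda(G)\subseteq\Sigma^n(M;A)$. Take $(\varphi_p)$ from Proposition \ref{push} and $(\sigma_p)$ from Lemma \ref{homotopy}. Let $\delta$ bound their displacements, and put $\lambda=R+\delta$. If $z=\del c$ has degree $<n$, then $c_{p,m}=\varphi_p^mc+\sigma_{p,m}z$ is another filling of $z$. It lies over the $m\delta$-neighborhood of $h(c)\cup h(z)$, and
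\[
D_p(c_{p,m})\le\max\{D_p(c)-m,\;D_p(z)+\delta,\;\lambda\}.
\]
Let $z$ be a cycle over $B(p,t)\cap B(x,\rho)$, where $d(p,x)\le t+\rho$. Start with any filling and push it towards $x$, with $m$ large. We obtain a filling $c$ over $B(x,\rho+\lambda)$, and then $D_p(c)\le t+2\rho+\lambda$. Now take $m=\lceil2\rho+\lambda\rceil$. The filling $c_{p,m}$ lies over $B(p,t+\lambda)\cap B(x,\rho+\lambda+m\delta)$. This proves $(C_n)$.

Conversely, assume $(C_n)$. Let $\beta_e=\lim\beta_{p_i}$ define a limit point, and let $z$ be a cycle of degree $<n$ over $\{\beta_e\ge s\}$. Choose $\rho\ge|s|$ with $z$ over $B(b,\rho)$, and put $t_i=d(p_i,b)-s+1$. For large $i$, the cycle $z$ lies over $B(p_i,t_i)$, so it bounds a chain over $B(p_i,t_i+\lambda)\cap B(b,\rho')$. Since $\beta_{p_i}\to\beta_e$ uniformly on $B(b,\rho')$, for large $i$ this chain lies over $\{\beta_e\ge s-\lambda-2\}$. Hence $e\in\Sigma^n(M;A)$, with lag $\lambda+2$.
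\end{proof}

\begin{proof}[Proof of Corollaries \ref{zero} and \ref{discrete}]
For $A\ne0$, $0$-almost convexity says that $B(p,t+\lambda)\cap B(x,\rho')$ is non-empty whenever $d(p,x)\le t+\rho$. Taking $\rho=\lambda+1$ and $t=d(p,x)-\rho$ gives (D). Iterating (D) gives the converse, with $\lambda=L$.

If $X$ is discrete then its balls are finite. So in each degree $\le n$ the chains over $B(b,\rho)$ form a finitely generated free $G_b$-module. By Brown's criterion \cite[Theorem 2.2]{Br}, in the algebraic form used in \cite{BG16,BG21}, bounded support through dimension $n$ is then equivalent to type $FP_n$ over $G_b$. Finally, word metrics satisfy (D).
\end{proof}

\begin{Rem}\label{cocompact}
Suppose that $M$ is $CAT(0)$ and lies in the $\mu$-neighborhood of $X$. Two balls of $M$ which meet have convex intersection. A Rips cycle in that intersection can be realized there by geodesic simplices and then filled there. Subdividing the filling and moving its vertices to $X$, by at most $\mu$, shows that $X$ is $n$-almost convex for all $n$ and $A$.
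\end{Rem}

\begin{example}\label{tree}
Let $G$ be free on $s,t$, with Cayley tree $T$, and let $\chi:G\to\Z$ be the exponent sum of $s$. For $\mu>0$ let $G$ act on $M=T\times\R$ by $g(x,r)=(gx,r+\mu\chi(g))$. With $b=(1,0)$ we have $d(b,gb)^2=|g|^2+\mu^2\chi(g)^2$.

Deleting the first $m$ letters of $g$ lowers this quantity by at least $2m(1-\mu^2)|g|-(1+\mu^2)m^2$. So for $\mu<1$ property (D) holds and all limit points are horospherical. However, the distance from $X$ to the midpoint of $[b,s^kt^kb]$ grows linearly in $k$. Hence $G$ does not act cocompactly on any convex subset.

For $\mu\ge1$, choose $g_k\to\xi=s^{-\infty}$ with $\chi(g_k)/|g_k|\to\mu^{-2}$. The Busemann function of the resulting limit point is, on the orbit, a positive multiple of $\beta_\xi(g)+\chi(g)\le0$. So (D) fails, although the orbit map is a quasi-isometric embedding.
\end{example}

\section{$CAT(0)$ spaces: descending from both ends}\label{both}

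\subsection{A four-point inequality}

\begin{lemma}\label{four}
For points $x,x',y,y'$ of a $CAT(0)$ space with $x\ne y$,
\[
|d(x,y)+d(x',y')-d(x,y')-d(x',y)|\le\frac{(d(x,x')+d(y,y'))^2}{d(x,y)} .
\]
\end{lemma}

\begin{proof}
Put $a=d(x,x')$, $a'=d(y,y')$ and $d=d(x,y)$. Write the distances $d(x',y)$, $d(x,y')$, $d(x',y')$ as $d+u$, $d+v$, $d+w$. Apply the four-point condition \cite[II.1.11]{BH} to the quadrilaterals $xyy'x'$ and $xy'yx'$. The Cauchy--Schwarz inequality in the plane then gives
\[
|(d+u)^2+(d+v)^2-d^2-(d+w)^2|\le2aa'.
\]
As $|u|\le a$, $|v|\le a'$ and $|w|\le a+a'$, we get $2d\,|u+v-w|\le2aa'+(a+a')^2\le2(a+a')^2$.
\end{proof}

\subsection{Simple connectivity}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Connectedness is immediate from (D). Put $R=2(L+r)^2$ and $r'=2R+4r$, and work in the edge-path groupoid of $P_{r'}(X)$. Define a path $c(x,y)$ from $x$ to $y$ recursively. If $d(x,y)\le R$, it is the edge $[x,y]$. Otherwise choose a point $x^*$ by (D), for descent from $x$ towards $y$, and put $c(x,y)=[x,x^*]\,c(x^*,y)$. We claim that
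\begin{align}
c(x,y)&=[x,x']\,c(x',y)&&\text{if }d(x,x')\le r,\label{left}\\
c(x,y)&=c(x,y')\,[y',y]&&\text{if }d(y,y')\le r.\label{right}
\end{align}
Applying \eqref{left} along a loop of $P_r(X)$ then shows that the loop is trivial.

Each identity involves two pairs of points. We prove both identities for pairs at distance $\le t$, increasing $t$ in steps of $\frac12$. If both distances are $\le R+r$, then all vertices involved lie within $R+2r$ of $y$ and span a simplex. So we may suppose that both distances exceed $R$, and that the claim holds for $t-\frac12$.

For \eqref{right}, let $x^*$ and $x^{**}$ be the points chosen for $(x,y)$ and $(x,y')$. Lemma \ref{four} gives $d(x^*,y')\le d(x,y')-\frac12$, and $d(x^*,x^{**})\le2L\le r$. By induction,
\[
c(x^*,y)=c(x^*,y')[y',y]=[x^*,x^{**}]\,c(x^{**},y')\,[y',y].
\]
Multiplying on the left by $[x,x^*]$ gives \eqref{right}.

For \eqref{left}, choose $y^*$ by (D) for descent from $y$ towards $x$. Lemma \ref{four} gives $d(x',y^*)\le d(x',y)-\frac12$. By induction, $c(x,y^*)=[x,x']c(x',y^*)$. Multiply on the right by $[y^*,y]$, and apply the case of \eqref{right} just proved to both sides.
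\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}(a)]
By Corollary \ref{zero}, $X$ satisfies (D). Hence each $g$ is a product of at most $d(b,gb)+1$ elements of the finite set $\{s\in G\mid d(b,sb)\le L\}$. This gives the quasi-isometric embedding. Finite presentability follows from Theorem \ref{sharp}(a) and Brown's criterion \cite[Theorem 3.2]{Br} for the filtration by Rips complexes.
\end{proof}

\subsection{Doubling the dimension}

By (a), Theorem \ref{finite}(b) only requires type $FP_{2n+2}$. So assume that $G$ is of type $FP_k$, where $n\le k\le2n+1$. We prove that it is of type $FP_{k+1}$.

The set $\Sigma^n(M;\Z)$ does not depend on the resolution \cite{BG21}. Choose $F\to\Z$ finitely generated through degree $k$. Take $(\varphi_p)$ from Proposition \ref{push}, and take $(\sigma_p)$ in degrees $\le n$ from Lemma \ref{homotopy}. Extend $\sigma_p$ by zero, and extend $\varphi_p$ by the formula $\varphi_p=1-\del\sigma_p-\sigma_p\del$. Let $\delta$ bound the displacements of $\del$, $\sigma_p$ and $\varphi_p$ in degrees $\le k$. Above degree $n$ we have $\sigma_{p,m}=0$ and $\varphi_p^m=1-\sigma_{p,m}\del$. So for a cell $\tau$ of degree $\le k$ with $D_p(\tau)\ge R+m$,
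\begin{equation}\label{estimates}
D_p(\sigma_{p,m}\tau)\le D_p(\tau)+\delta,\qquad
D_p(\varphi_p^m\tau)\le
\begin{cases}D_p(\tau)-m&\text{if }\deg\tau\le n,\\ D_p(\tau)+2\delta&\text{otherwise.}\end{cases}
\end{equation}

Let $T=F\otimes_\Z F$, augmented to $\Z$. Its cells have places $(u,u')\in X\times X$, and we let $D(c)$ be the largest value of $d(u,u')$ on the cells of $c$. A chain is \emph{within $\rho$ of $(x,x')$} if all its places lie in $B(x,\rho)\times B(x',\rho)$. Since the action is proper, the cycles of degree $<k$ within $\rho$ of $(b,b)$ form a finitely generated abelian group. Translating by $G\times G$, we find:
\begin{enumerate}
\item[$(*)$] For each $\rho$ there is $\rho_1\ge\rho$ such that each cycle of degree $<k$ within $\rho$ of a pair bounds within $\rho_1$ of that pair.
\end{enumerate}

\begin{lemma}\label{local}
Let $\lambda=3\delta+2$. For each $\rho$ there are $\rho'$ and $R'$ with the following property. Suppose that $d(x,x')\ge R'$ and $t\ge d(x,x')-\rho$. Then each cycle $z$ of degree $<k$ within $\rho$ of $(x,x')$ with $D(z)\le t$ bounds a chain $c$ within $\rho'$ of $(x,x')$ with $D(c)\le t+\lambda$.
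\end{lemma}

\begin{proof}
Take a filling $c_0$ of $z$ from $(*)$, and put $m=\lceil\rho+2\rho_1\rceil$. With the usual sign rule, the maps
\[
\Phi=\varphi_{x'}^m\otimes\varphi_x^m,\qquad H=\sigma_{x',m}\otimes1+\varphi_{x'}^m\otimes\sigma_{x,m}
\]
satisfy $1-\Phi=\del H+H\del$, where $\Phi=1$ and $H=0$ on $\Z$. So $c=\Phi c_0+Hz$ fills $z$ within $\rho'=\rho_1+m\delta$ of $(x,x')$.

Put $f(u,u')=d(u,x')+d(x,u')-d(x,x')$. If $R'$ is large, then within $\rho'$ of $(x,x')$ the estimates \eqref{estimates} apply, and $|f-d|\le1$ by Lemma \ref{four}. On $c_0$ we have $f\le d(x,x')+2\rho_1\le t+m$. Each cell of $c_0$ has degree $\le2n+1$, so one of its two factors has degree $\le n$. Hence $f\le t+2\delta$ on $\Phi c_0$. On $z$ we have $f\le t+1$, so $f\le t+1+3\delta$ on $Hz$. Therefore $D(c)\le t+\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}(b)]
Put $m_j=1+(k-j)(\lambda+\delta)$. We build a chain map $\Psi:T\to T$ in degrees $\le k$, of finite displacement and equal to the identity on $\Z$, such that $D(\Psi\tau)\le D(\tau)-m_j$ for all $j$-cells with $D(\tau)$ sufficiently large. For such a cell, fill $\Psi\del\tau$ by Lemma \ref{local}, with $t=D(\tau)+\delta-m_{j-1}$ and with $\rho$ large and independent of $\tau$. For the other cells use $(*)$. In degree $k$ we obtain, for some $R''$,
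\[
D(\Psi c)\le\max\{D(c)-1,\;R''\}.
\]

By $(*)$ there is also a map $H'$ of finite displacement, zero on $\Z$, with $1-\Psi=\del H'+H'\del$ in degrees $<k$. For each $k$-cell $\tau$, the chain $\tau-\Psi\tau-H'\del\tau$ is then a cycle within a fixed distance $\rho$ of the place of $\tau$. Call a cycle \emph{local} if it is within $\rho$ of some pair. For a $k$-cycle $w$, summing over its cells shows that $w-\Psi w$ is a sum of local cycles. By iteration, $w$ is a sum of local cycles and of one cycle with $D\le R''$.

Let $\epsilon$ be the augmentation of $F$, and put $\pi=1\otimes\epsilon-\epsilon\otimes1:T\to F$. This chain map is equivariant for the diagonal action of $G$. It maps the $k$-cycles of $T$ onto the module $Z_k(F)$ of $k$-cycles of $F$, since $\pi(z\otimes v)=z$ when $z\in Z_k(F)$ and $\epsilon(v)=1$.

The images of local cycles lie in the $G$-submodule generated by the $k$-cycles over $B(b,\rho)$, which is finitely generated. Next, $T$ is $G$-free and $\pi$ induces zero on $\Z$, so $\pi=\del s+s\del$ for a $G$-map $s$. The $k$-cells with $D\le R''$ span a finitely generated $G$-module $T'$, and $\pi$ sends the cycles of $T'$ into the finitely generated submodule $\del s(T')$ of $Z_k(F)$. Thus $Z_k(F)$ is finitely generated, and $G$ is of type $FP_{k+1}$.
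\end{proof}

\section{Spaces of rank at most three}\label{three}

We assume the hypotheses of Theorem \ref{finite}(c). Let $\hat M$ be an ultralimit of the pointed spaces $(M,d/R_i,b)$ with $R_i\to\infty$, and let $\hat X\subseteq\hat M$ be the ultralimit of $X$. Iterating (D) and passing to the limit gives:
\begin{enumerate}
\item[(D$'$)] For $x,y\in\hat X$ and $0\le t\le d(x,y)$, some $x'\in\hat X$ satisfies $d(x,x')\le Lt$ and $d(x',y)\le d(x,y)-t$.
\end{enumerate}
By Kleiner's theorem (\cite[Theorem A]{Kl}, see also \cite[\S2.1]{CL}), the bound $\dim\hat M\le3$ means that $H_j(U,V)=0$ for all open sets $V\subseteq U$ and all $j>3$. As $\hat M$ is contractible, $H_j(V)=0$ for all open $V$ and all $j\ge3$.

\begin{lemma}\label{cone}
There is $\kappa\ge1$, depending only on $L$, such that $\tilde H_j(P_1(\hat X))\to\tilde H_j(P_\kappa(\hat X))$ is zero for all $j\ge0$.
\end{lemma}

\begin{proof}
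For $j\le1$ use Theorem \ref{sharp}(a). Let $j\ge2$. Write $U_s$ for the open $s$-neighborhood of $\hat X$, and put $\kappa_0=18L^2+8$. We show that every singular $j$-cycle $z$ in $U_1$ bounds in $U_{\kappa_0}$. This suffices. Indeed, open balls are convex, so $U_s$ has, naturally in $s$, the homology of the nerve of its cover by $s$-balls centered on $\hat X$. That nerve lies between $P_{s/2}(\hat X)$ and $P_{2s}(\hat X)$, and a rescaled asymptotic cone is again an asymptotic cone.

Let $u\notin U_{\kappa_0}$, and let $V_u$ be the complement in $\hat M$ of the closed unit ball about $u$. Choose $x\in\hat X$ with $d(u,x)<d(u,\hat X)+1$. We claim that every geodesic from $x$ to a point of $U_1$ lies in $V_u$. If not, convexity of the metric gives $y\in\hat X$ and $u'\in[x,y]$ with $d(u,u')\le2$. Then
\[
\ell:=d(x,u')\ge18L^2+6,\qquad d(u',\hat X)>\ell-5 .
\]
Take $x'$ from (D$'$) with $t=6$, and put $d=d(x,y)$ and $s=\ell/d$. The $CAT(0)$ inequality gives
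\[
d(x',u')^2\le(1-s)36L^2+s(d-6)^2-s(1-s)d^2\le\ell^2-12\ell+36L^2+36<(\ell-5)^2,
\]
a contradiction. So the cone on $z$ from $x$ fills $z$ in $V_u$.

Now fill $z$ by any chain $c$ in $\hat M$. Cover the part of the image of $c$ outside $U_{\kappa_0}$ by finitely many open unit balls with centers $u_i\notin U_{\kappa_0}$. Let $W$ be the union of these balls and $U_{\kappa_0}$. Then $z$ bounds in $W$ and in each $V_{u_i}$. Since $H_{j+1}$ vanishes on open sets, the Mayer--Vietoris sequence shows that a $j$-cycle which bounds in each of two open sets bounds in their intersection. Hence $z$ bounds in $W\cap\bigcap_iV_{u_i}\subseteq U_{\kappa_0}$.
\end{proof}

For a chain $c$ of $C(X)$, let its \emph{norm} be the sum of the absolute values of its coefficients, and its \emph{width} the diameter of $h(c)$.

\begin{lemma}\label{scale}
Given $j\ge0$ and $N$, there is $N'$ such that for all $R\ge N'$ each reduced $j$-cycle of $C(X)$ of size $\le R$, norm $\le N$ and width $\le NR$ bounds a chain of size $\le2\kappa R$, norm $\le N'$ and width $\le N'R$.
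\end{lemma}

\begin{proof}
Otherwise there are counterexamples $z_i$ for $N'=i$, at scales $R_i\ge i$. Translate them so that $b\in h(z_i)$. After passing to a subsequence, $z_i=(f_i)_*z$ for one cycle $z$ on a finite vertex set $V$ and maps $f_i:V\to X$. These have an ultralimit $f:V\to\hat X$. By Lemma \ref{cone}, $f_*z$ bounds a chain $c$ of size $\le\kappa$. Choosing representative sequences for the finitely many vertices involved gives chains $c_i$ with $\del c_i=(f'_i)_*z$, where $d(f_i,f'_i)/R_i\to0$ along the ultrafilter. Add the prism between $(f_i)_*z$ and $(f'_i)_*z$. For almost all $i$ the result fills $z_i$ and has size $\le2\kappa R_i$, bounded norm, and width $O(R_i)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}(c)]
Fix $k$ and put $\varepsilon_j=\frac12(2\kappa)^{j-k-1}$ for $0\le j\le k+1$. For all $R$ beyond some $R_0$ we define a chain map $S$ on the chains of size $\le R$ and degree $\le k+1$. It will send a $j$-simplex $\tau$ to a chain of size $\le\varepsilon_jR$ and norm $\le N_j$ over the $N_jR$-neighborhood of $h(\tau)$, with $N_j$ independent of $R$. If $\tau$ has size $\le\varepsilon_0R$, put $S\tau=\tau$. Otherwise fill $S\del\tau$ by Lemma \ref{scale} at scale $\varepsilon_{j-1}R$, filling the zero cycle by zero. The bounds follow by induction on $j$.

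Let $z$ be a reduced $k$-cycle of size $\le r$. It bounds a chain $c$ of size $\le R$ for some $R$. If $R\ge\max\{R_0,r/\varepsilon_0\}$, then $Sz=z$, so $Sc$ is a filling of size $\le R/2$. By iteration, $z$ bounds a chain of size $\le\max\{R_0,r/\varepsilon_0\}$. Since $k$ is arbitrary, Brown's criterion \cite[Theorem 2.2]{Br} shows that $G$ is of type $FP_\infty$. Being finitely presented, it is of type $F_\infty$.
\end{proof}

\section{An essential $2$-sphere in a set with descent}\label{sphere}

We prove Theorem \ref{sharp}(b). The \emph{slope} of a function $g$ at a point $\xi$ of a metric space is $\limsup_{\eta\to\xi}(g(\xi)-g(\eta))/d(\xi,\eta)$. On the round sphere, the distance from a point has slope zero at the antipode. We shall thicken the sphere and fold it, so that all such critical points fall on creases, where the slope is positive.

\begin{prop}\label{model}
There are a compact set $Y\subset\R^7$, a continuous map $\pi:Y\to S^2$ with a continuous section, a smooth symmetric compactly supported function $f$ on $\R^7\times\R^7$, and $c>0$, such that for all $\xi,\xi'\in Y$:
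\begin{enumerate}[\rm(i)]
\item $f(\xi,\xi')=|\xi-\xi'|^2$ if $|\xi-\xi'|\le1$;
\item the slope of $f(\cdot,\xi')|_Y$ at $\xi$ is at least $c|\xi-\xi'|$.
\end{enumerate}
\end{prop}

\subsection{A function on $S^2\times S^2$}

Let $\theta$ be a smooth function of $\langle x,y\rangle$ which is $1$ for $\langle x,y\rangle\le0$ and $0$ for $\langle x,y\rangle\ge\frac12$. Let $E=\mathrm{diag}(\alpha_1,\alpha_2,\alpha_3)$ have distinct entries close to $1$, and put
\[
f_0(x,y)=|x-y|^2-2\theta\,\langle x,(E-1)y\rangle .
\]
Let $Z=\{(x,y)\mid x\ne y,\ \nabla_xf_0=0\}$, and let $Z^t$ be its transpose. The points of $Z$ are given by $x=-Ey/|Ey|$, and at each of them the Hessian in $x$ is negative definite. The set $Z\cap Z^t$ consists of the six pairs $(p,-p)$ with $p=\pm\mathbf e_i$.

We modify $f_0$ near these pairs. At $(\mathbf e_3,-\mathbf e_3)$ use the coordinates $x_1,x_2,y_1,y_2$, with Euclidean norm $r$, and put $c_i=\alpha_i/\alpha_3$. There $f_0=\mathrm{const}+Q_1+Q'$, where $Q'$ vanishes to order four and
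\[
Q_t=-\alpha_3\bigl[(x_1+tc_1y_1)^2+(1-c_1^2)y_1^2+(y_2+tc_2x_2)^2+(1-c_2^2)x_2^2\bigr].
\]
Every $Q_t$ is non-degenerate, and $\del_{x_1}^2Q_t=\del_{y_2}^2Q_t=-2\alpha_3$. Replace $Q_1+Q'$ by $Q_{t(r)}+t(r)Q'$, where $t(r)\in[0,1]$ is $0$ near $r=0$ and $1$ for $r\ge r_0$. By taking $t$ to be a slowly varying function of $\log r$, we can make $r_0+\sup(|rt'|+|r^2t''|)$ as small as we wish. Then no new critical point of $f_0$ appears, and $\del_{x_1}^2f_0$ and $\del_{y_2}^2f_0$ stay negative for $r\le r_0$. Near $r=0$ we now have $\del_{x_1}f_0=-2\alpha_3x_1$ and $\del_{y_2}f_0=-2\alpha_3y_2$.

Make the transposed change at $(-\mathbf e_3,\mathbf e_3)$, and treat the other two axes in the same way. From now on $f_0$ and $Z$ refer to the modified function. Let $a_0$ be the unit vector field along $\del_{x_1}$ on a disc about $\mathbf e_3$ and along $\del_{y_2}$ on a disc about $-\mathbf e_3$, and similarly on four further discs.

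Choose a smooth $\chi:S^2\to[0,1]$ which is $0$ near the projections of the modified regions and $1$ outside a compact subset of the six discs. Let $V_x$ be the set of unit vectors of $T_xS^2$ at angle $\le\chi(x)\pi/2$ from the line $\R a_0(x)$; off the discs it is the whole unit circle. Then $V_x=-V_x$, the map $x\mapsto V_x$ is Lipschitz for the Hausdorff metric, and
\begin{equation}\label{negative}
\mathrm{Hess}_xf_0(a,a)<0\qquad\text{for }(x,y)\in Z,\ a\in V_x .
\end{equation}
Let $J_x$ be a symmetric endomorphism of $T_xS^2$ of norm $\le1$, smooth in $x$, which fixes $V_x$ pointwise and is the orthogonal projection onto $\R a_0$ near the six points. (Interpolate between that projection and the identity inside $\{\chi=0\}$.)

On a neighborhood $O$ of $Z\cap Z^t$, the vector $-J_x\nabla_xf_0$ depends only on $x$. After shrinking $O$, it agrees there with a smooth vector field $w_0(x)$ on $S^2$. The compact sets $Z\setminus O$ and $Z^t\setminus O$ are disjoint. So a partition of unity gives a smooth map $w(x,y)\in T_xS^2$ which equals $-J_x\nabla_xf_0$ near $Z$ and $w_0(x)$ near $Z^t$.

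Let $\del_a$ denote differentiation in $x$ in the direction $a$. By \eqref{negative} and compactness there are $\kappa>0$ and an open neighborhood $U$ of $Z$ on which $\theta=1$, the vector $w(y,x)$ is independent of $x$, and
\begin{equation}\label{w}
|w|\le|\nabla_xf_0|,\qquad\langle a,w\rangle=-\del_af_0,\qquad\langle a,\del_aw\rangle\ge\kappa\qquad(a\in V_x).
\end{equation}

\subsection{Thickening and folding}

\begin{proof}[Proof of Proposition \ref{model}]
Let $S:\R^3\to\R^3$ be a smooth radial map which is the identity on the unit ball, has bounded derivative, and satisfies $|S|\le2$. For small $\delta>0$ put $\tilde w=\delta S(w/\delta)$. This is tangent at $x$, and its derivative is bounded by some $\ell\ge1$ independent of $\delta$. Put $\varepsilon=\delta/(2\ell)$, $K=\max\{1,2/\kappa\}$ and $N_x(v)=\max_{a\in V_x}\langle a,v\rangle\ge0$. Define
\[
Y=\{(x,v,\eta N_x(v))\mid x\in S^2,\ v\in T_xS^2,\ |v|\le3\delta\}\subset\R^3\times\R^3\times\R,
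\]
where $\eta>0$ is independent of $\delta$ and so small that the last coordinate is a $\frac1{10}$-Lipschitz function of $(x,v)$. Let $\pi$ be the first projection. For $\xi=(x,v,s)$ and $\xi'=(y,v',s')$ put
\begin{align*}
g(\xi,\xi')&=K|v-\tilde w(x,y)|^2-\varepsilon s/\eta,\\
f(\xi,\xi')&=f_0(x,y)+\theta\bigl(g(\xi,\xi')+g(\xi',\xi)\bigr)+(1-\theta)\bigl(|v-v'|^2+|s-s'|^2\bigr).
\end{align*}
This function is smooth and symmetric on $(S^2\times\R^4)^2$, so its restriction to $Y\times Y$ has an extension of the required kind. It equals $|\xi-\xi'|^2$ when $|x-y|\le1$, which gives (i).

For (ii) we specify motions of $(x,v)$; the last coordinate follows. Implied constants are independent of $\delta$. Let $r_1<1$ be a small absolute constant.

\emph{Case 1: $|x-y|\le r_1$.} Put $\Delta=|(x,v)-(y,v')|$. Move $x$ to $y$ along the geodesic in unit time, and interpolate linearly from $v$ to $v'$ in a parallel frame. The second derivative of this path is $O(r_1\Delta)$. So for small $r_1$ its initial velocity is within $\Delta/10$ of $(y-x,v'-v)$. Allowing for the last coordinate, $f=|\xi-\xi'|^2$ decreases at rate at least $1.7\Delta^2$, while the speed is at most $1.2\Delta$. Hence the slope is at least $|\xi-\xi'|$.

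In the other cases a uniform positive lower bound for the slope suffices. All motions below have speed $O(1)$.

\emph{Case 2: $|x-y|\ge r_1$ and $(x,y)\notin U$.} Here $|\nabla_xf_0|$ is bounded away from zero. Move $x$ against the gradient, and move $v$ by parallel transport. The other terms of $f$ change at rate $O(\delta)$, so the slope is bounded below once $\delta$ is small.

\emph{Case 3: $(x,y)\in U$.} Locally, up to terms independent of $\xi$,
\[
f=f_0(x,y)+K|v-\tilde w(x,y)|^2-\varepsilon N_x(v).
\]
If $|v|=3\delta$, moving $v$ radially inwards decreases $f$ at rate at least $2K\delta-\varepsilon\ge\delta$. So let $|v|<3\delta$, and choose $a\in V_x$ with $N_x(v)=\langle a,v\rangle$. Under any motion,
\[
N_{x(t)}(v(t))\ge\langle a,v(t)\rangle-O(\delta\,|x(t)-x|).
\]
Suppose that $x$ moves with unit velocity $u$, and that $v-\tilde w$ moves by parallel transport. Then the upper derivative of $f$ is at most
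\begin{equation}\label{rate}
\del_uf_0-\varepsilon\langle a,\del_u\tilde w\rangle+O(\delta^2).
\end{equation}
There are three possibilities. In the last two, $\tilde w=w$ near $(x,y)$.
\begin{itemize}
\item $|w|\ge\delta$. Take $u$ opposite to $\nabla_xf_0$. By \eqref{w}, the quantity \eqref{rate} is at most $-\delta/2+O(\delta^2)$.
\item $|w|<\delta$ and $\langle a,w\rangle\ge-\varepsilon\kappa/2$. Take $u=a$. By \eqref{w}, the quantity \eqref{rate} is at most $-\varepsilon\kappa/2+O(\delta^2)$.
\item $|w|<\delta$ and $\langle a,w\rangle<-\varepsilon\kappa/2$. Keep $x$ fixed and move $v$ with velocity $-a$. As $\langle a,v\rangle\ge0$, the upper derivative of $f$ is at most $-2K\langle a,v-w\rangle+\varepsilon\le-\varepsilon$.
\end{itemize}
Fixing a sufficiently small $\delta$ proves (ii).
\end{proof}

\subsection{Realization in a $CAT(0)$ space}

We now turn $f$ into a squared Hilbert distance. The device is a compactly supported positive definite function, of the kind used in approximation theory \cite{We}.

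\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Let $\varrho_0\not\equiv0$ be a smooth, radially non-increasing function on $\R^7$ supported in the ball of radius $\frac14$. Put $\varrho=\varrho_0*\varrho_0$ and $\psi(\xi)=\sum_{k\ge0}8^{-k}\varrho(2^k\xi)$. Then $\psi$ is $C^2$, radially non-increasing, and supported in the ball of radius $\frac12$. The Fourier transform $\hat\varrho$ is non-negative, and positive near $0$. Hence
\[
\hat\psi(\omega)=\sum_k2^{-10k}\hat\varrho(2^{-k}\omega)\ge c'(1+|\omega|)^{-10}
\]
for some $c'>0$. Since $\hat f$ decreases rapidly, the Cauchy--Schwarz inequality gives, for every finitely supported real measure $\mu$,
\[
\Bigl|\iint f\,d\mu\,d\mu\Bigr|\le C\int(1+|\omega|)^{-10}|\hat\mu(\omega)|^2\,d\omega\le C'\iint\psi(\xi-\xi')\,d\mu\,d\mu .
\]
So the kernel $\psi(\xi-\xi')-f(\xi,\xi')/C'$ is positive semidefinite. It is therefore the Gram kernel of a map $\Phi$ from $Y$ to a Hilbert space, and
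\[
\|\Phi\xi-\Phi\xi'\|^2=2\psi(0)-2\psi(\xi-\xi')+2f(\xi,\xi')/C' .
\]
In particular $\Phi$ is Lipschitz. Near the support of $\psi$, property (i) shows that any small move which decreases $f$ does not increase $-\psi$. So by (ii) the right-hand side has slope at least $2c|\xi-\xi'|/C'$ in $\xi$. It follows that $\Phi$ is injective. Identify $Y$ with its image and give it the Hilbert metric $d$. As $\Phi$ is Lipschitz, there is $L\ge1$ such that $d(\cdot,y)$ has slope $>1/L$ at every point of $Y$ other than $y$.

This gives (D$'$) for $Y$. Indeed, let $x'$ minimize $d(x',y)+d(x,x')/L$ on the closed ball of radius $Lt$ about $x$ in $Y$. By the slope bound, either $x'=y$ or $d(x,x')=Lt$. In both cases $d(x',y)\le d(x,y)-t$.

The closed convex hull $W$ of $Y$ is compact. Fix $y_0\in Y$. Form $M$ from the ray $[0,\infty)$ by attaching, at each integer $k\ge1$, the dilate $kW$ at its point $ky_0$. Then $M$ is a proper $CAT(0)$ space. Let $X$ be the union of the ray and the sets $kY$. Property (D$'$) is invariant under dilation. It passes to $X$, because one can descend towards successive attaching points. So $X$ satisfies (D).

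Let $r\ge1$. Collapse $X$ onto $kY$ by sending everything else to the attaching point, then rescale and apply $\pi$. For large $k$, each set of diameter $\le r$ goes to a subset of $S^2$ of diameter $<\frac12$. So the map extends linearly to $P_r(X)\to\R^3\setminus\{0\}$. A fine triangulation of $S^2$, carried to $kY$ by the section of $\pi$, gives a $2$-cycle of $P_1(X)$ whose image generates $H_2(\R^3\setminus\{0\})$. This cycle is non-zero in $H_2(P_r(X))$.
\end{proof}

\end{document}
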